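\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\lsgeq}{\succcurlyeq}
\newcommand{\Mov}{\operatorname{Mov}}

\title[A short proof of generic finiteness]{A short proof of generic finiteness for pluricanonical maps of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three main theorems of Tianyue Zhang on generic finiteness of pluricanonical maps of a minimal 3-fold $X$ of general type. The system $|nK_X|$ is generically finite for $n=6$ if $P_2(X)\geq 2$, for $n\geq 3m+1$ if $P_m(X)\geq 2$, and for $n\geq 38$ in all cases. The second bound improves Zhang's bound $3m+2$. An elementary lemma, which produces three adjoint sections on a surface, replaces the volume estimates, basket computations and computer search of the original proof.
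\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a variety of general type is which of its pluricanonical systems have an image of full dimension. We call such a linear system \emph{generically finite}.

For surfaces the answer is classical. Enrico Bombieri showed that $|nK|$ is birational for $n\geq 5$ (\cite{Bom}). Gang Xiao showed that $|2K|$ is already generically finite, unless the minimal model has $K^2=1$ and $p_g=0$ (\cite[Theorem 1]{Xiao}). For 3-folds, the work of Jungkai A. Chen and Meng Chen gives birationality for $n\geq 57$ (\cite{CC3,Chen}). Recently Tianyue Zhang obtained much smaller bounds for generic finiteness (\cite[Theorems 1.1--1.3]{Zhang}).

We reprove Zhang's three theorems. The first and the third are stated at their original strength. In the second, the original bound is $n\geq 3m+2$.

\begin{theorem}\label{thm6}
If a minimal 3-fold $X$ of general type has $P_2(X)\geq 2$, then $|6K_X|$ is generically finite.
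\end{theorem}

\begin{theorem}\label{thm3m}
If a minimal 3-fold $X$ of general type has $P_m(X)\geq 2$, then $|nK_X|$ is generically finite for every $n\geq 3m+1$.
\end{theorem}

\begin{theorem}\label{thm38}
For every minimal 3-fold $X$ of general type and every $n\geq 38$, the system $|nK_X|$ is generically finite.
\end{theorem}

In particular, $P_2(X)\geq2$ gives generic finiteness in every degree $n\geq 6$. All three theorems come from one criterion, whose case $n=2m+2$ is \cite[Proposition 5.5]{Zhang}.

\begin{theorem}\label{thmCrit}
Suppose that a minimal 3-fold $X$ of general type has $P_m(X)\geq 2$, and that $n\geq 2m+2$ satisfies $P_{n-m}(X)>0$. If $n=2m+2$ or $P_{n-m-1}(X)>0$, then $|nK_X|$ is generically finite.
\end{theorem}

The example that Zhang uses for the sharpness of Theorem \ref{thm6} also shows that the hypothesis $n\geq 2m+2$ cannot be weakened to $n\geq 2m+1$.

\begin{example}[\cite{IF}]
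A general $X_{6,18}\subset\bP(2,2,3,3,4,9)$ has $P_2=P_3=2$, and the image of its $5$-canonical map is a surface.
\end{example}

As in \cite{CC2,CC3,Zhang}, we restrict $|nK_X|$ to a fiber $S$ of a pencil in $|mK_X|$. For $n\geq 2m+3$, a standard vanishing argument shows that the restricted system is generically finite once it has three independent sections. The difficulty is to find these sections. In \cite{Zhang}, several criteria comparing $K_X^3$ with the plurigenera are proved and then tested on Reid baskets. This takes a computer enumeration of more than $130{,}000$ baskets, and a separate analysis in fifteen cases when the first pencil has degree at least $13$.

We find the sections on $S$ itself. Let $H$ be the pullback of the canonical divisor of the minimal model of $S$. Our new ingredient, Theorem \ref{thmThree}, says that
\[
D\geq 0 \text{ and } D-H \text{ big}\quad\Longrightarrow\quad h^0(K_S+D)\geq 3.
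\]
Its proof uses only Zariski decomposition, vanishing and Riemann--Roch, and it does not depend on the invariants of $S$.

In the boundary degree $n=2m+2$, which gives Theorem \ref{thm6}, we keep Zhang's strategy and shorten it. Zhang's surface criterion is reproved in a few lines (Proposition \ref{propBoundary}). The effective comparison inequality, obtained in \cite{Zhang} on a specially constructed resolution, is read off on an ordinary resolution by comparing fixed parts. A direct look at $2$-forms replaces the theorems of Fujita and Koll\'ar on direct images.

No step distinguishes regular from irregular 3-folds, so the $5$-canonical birationality theorem for irregular 3-folds is not needed. Nor do we need a Reider type theorem. Classification enters only in Theorem \ref{thm38}, through two published facts about plurigenera (Theorem \ref{thmCC}) on which \cite{Zhang} also relies.

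Section \ref{secPre} states the results that we quote. Section \ref{secSurf} treats surfaces, and Section \ref{secRes} passes from the 3-fold to a fiber. Theorem \ref{thm6} is proved in Section \ref{sec6}, Theorem \ref{thmCrit} in Section \ref{secCrit}, and the other two theorems in Section \ref{secEnd}.

\section{Preliminaries}\label{secPre}

The ground field is $\bC$. A \emph{minimal} 3-fold is projective, $\bQ$-factorial and terminal, with nef canonical divisor. Divisors have integer coefficients unless they are called $\bQ$-divisors. The symbols $\sim$, $\sim_\bQ$ and $\equiv$ denote linear, $\bQ$-linear and numerical equivalence.

We denote the moving part of a linear system $V$ by $\Mov V$, and its projective dimension by $\dim V$. The notation $V\lsgeq V'$ means that $V$ contains the sum of $V'$ and a fixed effective divisor. In that case, if $V'$ is generically finite, so is $V$.

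\begin{notation}\label{notSurf}
Let $S$ be a smooth projective surface of general type, with minimal model $\sigma\colon S\to S_0$. We write
\[
H=\sigma^*K_{S_0},\qquad K_S=H+E,
\]
where $E\geq0$ is $\sigma$-exceptional. Recall that $H$ is nef and big, that $|lK_S|=|lH|+lE$ for $l\geq1$, and that $|lH|$ is base point free for large $l$. Also $\chi(\OO_S)\geq1$, so $p_g(S)=0$ implies $q(S)=0$.

Suppose that a linear system $V$ on $S$ has $\dim V\geq 1$ and is not generically finite. Choose a birational morphism $g\colon T\to S$ with $T$ smooth and $\Mov g^*V$ base point free. Let $C$ be a general fiber of the Stein factorization of the resulting morphism. Then $C$ is a smooth nef curve of genus at least $2$. A nondegenerate curve in $\bP^r$ has degree at least $r$, so the members of $\Mov g^*V$ are numerically equivalent to $aC$ with $a\geq\dim V$.
\end{notation}

We use Kawamata--Viehweg vanishing in the following form. For the case of surfaces, see \cite[Remark 1.2]{CV}.

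\begin{theorem}[\cite{Ka82,Vie}]\label{thmKV}
Let $Q$ be a nef and big $\bQ$-divisor on a smooth projective variety $Y$. Suppose that $\dim Y=2$, or that the fractional part of $Q$ has simple normal crossing support. Then $H^i(K_Y+\lceil Q\rceil)=0$ for $i>0$.
\end{theorem}

Next is Yujiro Kawamata's extension theorem.

\begin{theorem}[{\cite[Theorem A]{Ka99}}]\label{thmExt}
Let $S$ be a smooth prime divisor on a smooth projective variety $W$. Suppose that $K_W+S$ is $\bQ$-linearly equivalent to the sum of an ample $\bQ$-divisor and an effective $\bQ$-divisor whose support does not contain $S$. Then $H^0(l(K_W+S))\to H^0(lK_S)$ is surjective for every $l\geq2$.
\end{theorem}

We need one classical fact about surfaces with $p_g>0$, and one about surfaces with $p_g=0$. Each is a special case of the result cited.

\begin{theorem}[{\cite[Theorem 1]{Xiao}, \cite[Theorem 0.1]{CV}}]\label{thmXiao}
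The bicanonical system of a minimal surface of general type with $p_g>0$ is generically finite.
\end{theorem}

\begin{proposition}[{\cite[Lemma 5]{Miy}, \cite[Lemmas 2.4 and 2.5]{CC3}}]\label{propDeg}
In Notation \ref{notSurf}, if $p_g(S)=0$, then $g^*H\cdot C\geq2$.
\end{proposition}

Let $X$ be a minimal 3-fold of general type. For $k\geq2$, Miles Reid's plurigenus formula (\cite[Corollary 10.3]{Reid}) reads
\[
P_k(X)=\tfrac1{12}k(k-1)(2k-1)K_X^3-(2k-1)\chi(\OO_X)+l(k),
\]
where the correction term $l(k)$ is nondecreasing in $k$. Since $K_X^3>0$, it follows that
\begin{equation}\label{eqReid}
P_{k+1}(X)>P_k(X)-2\chi(\OO_X)\qquad(k\geq2).
\end{equation}

The last result, due to Jungkai A. Chen and Meng Chen, is used only for Theorem \ref{thm38}.

\begin{theorem}[{\cite[Theorem 1.1]{CC2}, \cite[Corollary 5.3]{CC3}}]\label{thmCC}
For a minimal 3-fold $X$ of general type, put $\delta(X)=\min\{m\mid P_m(X)\geq2\}$. Then $\delta(X)\leq18$. If $\delta(X)\geq13$, then $P_k(X)>0$ for all $k\geq20$.
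\end{theorem}

\section{Adjoint systems on surfaces}\label{secSurf}

In this section $S$ and $H$ are as in Notation \ref{notSurf}. We begin with the main new step. When $p_g(S)>0$, its first part is essentially \cite[Lemma 2.14]{CC2}.

\begin{theorem}\label{thmThree}
Let $D$ be a divisor on $S$ such that $D-H$ is big.
\begin{enumerate}
\item We have $h^0(K_S+D)\geq2$.
\item If $D$ is effective, then $h^0(K_S+D)\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the Zariski decomposition $D-H=P+N$ (\cite{Zar}). Here $P$ is a nef and big $\bQ$-divisor, and $N$ is an effective $\bQ$-divisor whose components have negative definite intersection matrix. Put $R=\lfloor N\rfloor$, so that
\[
D-R=H+\lceil P\rceil .
\]
By Theorem \ref{thmKV}, neither $K_S+\lceil P\rceil$ nor $K_S+H+\lceil P\rceil$ has higher cohomology. Riemann--Roch and $H\cdot K_S=H^2$ therefore give
\begin{equation}\label{eqCount}
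\begin{split}
h^0(K_S+D-R)&=\chi(K_S+D-R)\\
&=h^0(K_S+\lceil P\rceil)+H^2+H\cdot\lceil P\rceil\\
&\geq h^0(K_S+\lceil P\rceil)+2,
\end{split}
\end{equation}
because $H\cdot\lceil P\rceil\geq H\cdot P>0$. This proves (1).

For (2), we use induction on the sum of the Picard number of $S$ and the coefficients of $D$. It allows two reductions.

If $D$ and $R$ have a common component $\Gamma$, then $D-\Gamma$ is effective and $D-\Gamma-H=P+(N-\Gamma)$ is big. So the claim follows from that for $D-\Gamma$.

If a $(-1)$-curve $e$ has $D\cdot e\leq0$, let $\tau\colon S\to S'$ contract it. Then $D'=\tau_*D$ satisfies the hypotheses of (2) on $S'$, and
\[
K_S+D=\tau^*(K_{S'}+D')+(1-D\cdot e)e .
\]
So the claim follows from that for $D'$.

We may thus assume that $D$ and $R$ have no common component, and that $D\cdot e\geq1$ for every $(-1)$-curve $e$.

\medskip
\textbf{Case 1}. $R=0$.

The divisor $K_S+\lceil P\rceil=D+E$ is effective, so \eqref{eqCount} gives $h^0(K_S+D)\geq3$.

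\medskip
\textbf{Case 2}. $R\neq0$.

Let $\Gamma$ be a component of $R$. Then $D\cdot\Gamma\geq0$ and $\Gamma^2<0$. By adjunction, either $K_S\cdot\Gamma\geq0$ or $\Gamma$ is a $(-1)$-curve. In both cases $(K_S+2D)\cdot\Gamma\geq0$. As $R^2<0$, Riemann--Roch gives
\[
\chi(K_S+D)-\chi(K_S+D-R)=\tfrac12\bigl((K_S+2D)\cdot R-R^2\bigr)>0 .
\]
By \eqref{eqCount}, $\chi(K_S+D)\geq3$. Since $h^2(K_S+D)=h^0(-D)=0$, we get $h^0(K_S+D)\geq3$.
\end{proof}

Three sections lead to generic finiteness by a known argument; see \cite[Proposition 1.4]{CV} and \cite[Proposition 7.3]{Zhang}.

\begin{proposition}\label{propPencil}
Let $L$ be a nef and big $\bQ$-divisor on $S$, and let $V\lsgeq|K_S+\lceil L\rceil|$ be a linear system with $\dim V\geq2$. Let $M\in\Mov V$. Suppose that $bL-M$ is numerically equivalent to an effective $\bQ$-divisor for some rational $b<2$. Then $V$ is generically finite.
\end{proposition}

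\begin{proof}
Suppose not, and take $g\colon T\to S$, $C$ and $a$ as in Notation \ref{notSurf}. Since $a\geq2$, we have $b\,g^*L\equiv2C+G$ for an effective $\bQ$-divisor $G$. The $\bQ$-divisor
\[
Q=g^*L-C-\tfrac12G\equiv\bigl(1-\tfrac b2\bigr)g^*L
\]
is nef and big. By Theorem \ref{thmKV}, the restriction
\[
H^0(T,K_T+\lceil Q\rceil+C)\to H^0(C,K_C+\lceil Q\rceil|_C)
\]
is surjective. Its target has dimension at least $2$, because $C$ has genus at least $2$ and $\lceil Q\rceil\cdot C\geq Q\cdot C>0$. Its source embeds in $H^0(T,K_T+g^*\lceil L\rceil)=H^0(S,K_S+\lceil L\rceil)$. Hence some ratio of two sections of $V$ is nonconstant on $C$. This is absurd, since the map defined by $V$ contracts $C$.
\end{proof}

For the boundary degree we need Zhang's criterion \cite[Theorem 3.1]{Zhang}. The proof below is Zhang's, shortened by noting that $D$ becomes nef and by using Proposition \ref{propDeg}.

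\begin{proposition}\label{propBoundary}
If $D$ and $A$ are effective divisors on $S$ with $D\sim H+A$, then $|K_S+D|$ is generically finite.
\end{proposition}

\begin{proof}
Since $|K_S+D|\lsgeq|2H|$, Theorem \ref{thmXiao} lets us assume $p_g(S)=0$. After subtracting their common part, we may also assume that $D$ and $A$ have no common component. Each component $\Gamma$ of $D$ then has $D\cdot\Gamma=(H+A)\cdot\Gamma\geq0$, so $D$ is nef.

Put $d=H\cdot D\geq H^2>0$. Both $D^2=d+A\cdot D$ and $K_S\cdot D=d+E\cdot D$ are at least $d$. Since $h^2(K_S+D)=0$ and $\chi(\OO_S)=1$, Riemann--Roch gives $\dim|K_S+D|\geq d$.

If $|K_S+D|$ is not generically finite, Notation \ref{notSurf} and Proposition \ref{propDeg} give
\[
H^2+d=H\cdot(K_S+D)\geq a\,(g^*H\cdot C)\geq2d .
\]
Thus $H\cdot A=d-H^2=0$, and $A^2=A\cdot D\geq0$. The Hodge index theorem forces $A\equiv 0$, so $A=0$. But then $H\sim D\geq0$, contrary to $p_g(S)=0$.
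\end{proof}

\section{Restriction to a fiber}\label{secRes}

The following notation is kept through Section \ref{secCrit}. Fix a minimal 3-fold $X$ of general type and an integer $m$ with $P_m(X)\geq2$.

Choose a one-dimensional subsystem of $|mK_X|$. Take a resolution $\pi\colon W\to X$ on which it defines a morphism to $\bP^1$, and whose exceptional set is a simple normal crossing divisor. Write $K_W=\pi^*K_X+E_\pi$, where $E_\pi$ is an effective exceptional $\bQ$-divisor.

Let $S$ be a very general fiber of the Stein factorization of $W\to\bP^1$. Then
\[
mK_W\sim S+Z
\]
for an effective divisor $Z$ not containing $S$. Since $\OO_S(S)$ is trivial, we may take $K_S=K_W|_S$, and we have $Z|_S\sim mK_S$. Put
\[
F=E_\pi|_S,\qquad L=(\pi^*K_X)|_S=K_S-F,\qquad V_k=|kK_W|\big|_S .
\]

By Kodaira's lemma, $\pi^*K_X$ is $\bQ$-linearly equivalent to an ample $\bQ$-divisor plus an effective one, and the latter does not contain a very general fiber. Hence $L$ is nef and big, and $S$ is of general type. As $S$ is nef and $E_\pi\geq0$, the same decomposition shows that Theorem \ref{thmExt} applies to $(W,S)$. We write $K_S=H+E$ as in Notation \ref{notSurf}.

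Parts (1), (2) and (4) below are standard; (4) is Tankeev's principle (\cite[Lemma 2]{Tan}). Part (3) is the comparison inequality of \cite[Proposition 4.1]{Zhang}, here without a special resolution. Its proof refines that of \cite[Lemma 2.1]{CC3}, where the extension theorem gives the inequality up to $\bQ$-linear equivalence.

\begin{proposition}\label{propRes}
Let $k\geq1$ be an integer.
\begin{enumerate}
\item Every member of $V_k$ is $\geq kF$. If $P_k(X)>0$, then $|\lceil kL\rceil|\neq\emptyset$.
\item We have $V_{k+m+1}\lsgeq|K_S+\lceil kL\rceil|$.
\item There is a divisor $H'\sim H$ such that $(m+1)L-H'$ is effective.
\item If $V_{k+m}$ is generically finite and $P_k(X)>0$, then $|(k+m)K_X|$ is generically finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any $G\in|kK_W|$ equals $\pi^*\pi_*G+kE_\pi$, which gives the first claim. If $P_k(X)>0$, then $V_k$ has a member, because $S$ is very general. Subtracting $\lfloor kF\rfloor$ from it gives a member of $|\lceil kL\rceil|$.

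(2) By Theorem \ref{thmKV}, the system $|K_W+\lceil k\pi^*K_X\rceil+S|$ restricts to the complete system $\bigl|K_S+\lceil k\pi^*K_X\rceil|_S\bigr|$. It remains to note that $\lceil k\pi^*K_X\rceil|_S\geq\lceil kL\rceil$ and
\[
(k+m+1)K_W\sim\bigl(K_W+\lceil k\pi^*K_X\rceil+S\bigr)+\bigl(\lfloor kE_\pi\rfloor+Z\bigr),
\]
where the last summand is effective and does not contain $S$.

(3) Choose $l\geq2$ with $|lH|$ base point free. Since $l(m+1)K_W\sim l(K_W+S)+lZ$, Theorem \ref{thmExt} gives
\[
V_{l(m+1)}\supseteq|lH|+l(E+Z|_S).
\]
A general member of $|lH|$ has no component in common with $F$. So (1) yields $E+Z|_S\geq(m+1)F$, and we can take $H'=(m+1)K_S-E-Z|_S$.

(4) Some member of $|(k+m)K_W|$ contains $S$, so the image of $S$ under this system is a surface lying in a hyperplane. The closure of the image of $W$ is irreducible, contains this surface, and lies in no hyperplane. It therefore has dimension $3$.
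\end{proof}

A fiber without canonical forms forces an extra section on $X$; compare \cite[Propositions 5.1 and 5.4]{Zhang}.

\begin{proposition}\label{propNext}
If $p_g(S)=0$, then $P_{m+1}(X)>0$.
\end{proposition}

\begin{proof}
This is clear for $m=1$, so let $m\geq2$. The conormal bundle of $S$ is trivial, so there is an exact sequence
\[
0\to\Omega^1_S\to\Omega^2_W|_S\to\Omega^2_S\to0 .
\]
As $q(S)=p_g(S)=0$, the middle term has no nonzero section. The same holds on every smooth fiber, so $W$ has no nonzero holomorphic $2$-form. Hence $h^2(\OO_W)=0$ and $\chi(\OO_X)=\chi(\OO_W)\leq1$. By \eqref{eqReid}, $P_{m+1}(X)>P_m(X)-2\geq0$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem \ref{thm6}}{Theorem 1.1}}\label{sec6}

\begin{proposition}\label{prop2m2}
The system $V_{2m+2}$ is generically finite.
\end{proposition}

\begin{proof}
By Proposition \ref{propRes}(3), $\lceil(m+1)L\rceil\sim H+A$ for an effective divisor $A$. This class contains an effective divisor $D$. Indeed, this is immediate if $p_g(S)>0$, and otherwise it follows from Propositions \ref{propNext} and \ref{propRes}(1). By Proposition \ref{propRes}(2), $V_{2m+2}\lsgeq|K_S+D|$. Now apply Proposition \ref{propBoundary}.
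\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
Take $m=2$. Then $V_6$ is generically finite by Proposition \ref{prop2m2}, and $P_4(X)\geq P_2(X)>0$. Apply Proposition \ref{propRes}(4) with $k=4$.
\end{proof}

\section{Generic finiteness and non-vanishing in higher degrees}\label{secCrit}

We have $\lceil kL\rceil-H'\geq(k-m-1)L$ by Proposition \ref{propRes}(3). Consequently
\begin{equation}\label{eqBig}
\lceil kL\rceil-H\ \text{ is big for every }k\geq m+2 .
\end{equation}
This brings Theorem \ref{thmThree} into play.

\begin{proof}[Proof of Theorem \ref{thmCrit}]
By Proposition \ref{propRes}(4), it suffices to show that $V_n$ is generically finite. For $n=2m+2$ this is Proposition \ref{prop2m2}.

Let $n\geq2m+3$ and put $k=n-m-1$. Then $k\geq m+2$, $n<2k$ and $P_k(X)>0$. By Proposition \ref{propRes}(1), there is an effective divisor $D\sim\lceil kL\rceil$. By \eqref{eqBig} and Theorem \ref{thmThree}(2), $h^0(K_S+D)\geq3$. So Proposition \ref{propRes}(2) gives
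\[
V_n\lsgeq|K_S+\lceil kL\rceil|\qquad\text{and}\qquad\dim V_n\geq2 .
\]
Let $G$ be the fixed part of $V_n$, and let $M\in\Mov V_n$. Then $nL-M\equiv G-nF$, which is effective by Proposition \ref{propRes}(1). Proposition \ref{propPencil}, applied to $kL$ with $b=n/k<2$, completes the proof.
\end{proof}

The first part of Theorem \ref{thmThree} gives a direct proof of Zhang's non-vanishing theorem \cite[Theorem 6.1]{Zhang}.

\begin{proposition}\label{propNV}
We have $P_n(X)>0$ for every $n\geq2m$.
\end{proposition}

\begin{proof}
The case $n=2m$ is clear, and the case $n=2m+2$ follows from Proposition \ref{prop2m2}. For $n\geq2m+3$, the system $V_n$ is nonempty by Proposition \ref{propRes}(2), \eqref{eqBig} and Theorem \ref{thmThree}(1).

Let $n=2m+1$. If $p_g(S)>0$, then $V_n\lsgeq|K_S+\lceil mL\rceil|\neq\emptyset$ by Proposition \ref{propRes}(1) and (2). If $p_g(S)=0$, multiply a section of degree $m$ by the section of degree $m+1$ given by Proposition \ref{propNext}.
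\end{proof}

\section{Proof of \texorpdfstring{Theorems \ref{thm3m} and \ref{thm38}}{Theorems 1.2 and 1.3}}\label{secEnd}

\begin{proof}[Proof of Theorem \ref{thm3m}]
If $n\geq3m+1$, then $n\geq2m+2$ and $n-m-1\geq2m$. By Proposition \ref{propNV}, both $P_{n-m-1}(X)$ and $P_{n-m}(X)$ are positive. Apply Theorem \ref{thmCrit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm38}]
Let $m=\delta(X)$ and $n\geq38$. If $m\leq12$, apply Theorem \ref{thm3m}. Otherwise Theorem \ref{thmCC} gives $m\leq18$ and $P_k(X)>0$ for all $k\geq20$. Then $n\geq2m+2$ and $n-m\geq20$. Moreover $n-m-1\geq20$ unless $(m,n)=(18,38)$, in which case $n=2m+2$. So Theorem \ref{thmCrit} applies.
\end{proof}

We end with a comment on Zhang's question of whether $38$ is optimal.

\begin{remark}
The same proof works for $n=37$ whenever $\delta(X)\leq15$. By \cite[Theorem 5.1]{CC3}, the only other possibility is $\delta(X)=18$, with a single basket of volume $K_X^3=1/1170$. A recent preprint of Pinxian Bie, Peien Du and Zhengjie Yu (\cite[Theorem 1.1]{BDY}) states that $K_X^3\geq1/420$ always holds. Granting that result, $38$ can be replaced by $37$. Nothing else in this paper depends on it.
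\end{remark}

\end{document}
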